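\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OK}{\mathcal O_{\mathbb K}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\hE}{\widehat E}
\newcommand{\hF}{\widehat F}
\newcommand{\tF}{\widetilde F}
\newcommand{\hQ}{\widehat Q}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\title{Higher $K$-theory and homology of finite symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
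\maketitle

\begin{abstract}
We determine the order of the symplectic $K$-group $KSp_n(\Z/D)$, for all $n$ and $D$, in terms of the ordinary $K$-groups of $\Z/D$. The case $n=2$ is the stable Schur multiplier of $Sp(2g,\Z/D)$. In higher degrees, divisibility of $D$ by $4$ contributes an explicit power of $2$, whose exponent is asymptotic to $3n^2/32$. We then compute $H_3$ and $H_4$ of $Sp(2g,\Z/D)$ for $g\geq 9$. The proof also gives the orders of all of Ranicki's symmetric $L$-groups of $\Z/2^k$.
\end{abstract}

\section{Introduction and statements}

For a commutative ring $S$, let $Sp(S)$ be the union of the groups $Sp(2g,S)$ and let $KSp_n(S)=\pi_n(BSp(S)^+)$, for $n\geq1$. Funar and Pitsch \cite[Thm.~1.1]{FP} proved that, for $g\geq4$,
\begin{equation}\label{schur}
H_2(Sp(2g,\Z/D))=KSp_2(\Z/D)=\begin{cases}\Z/2,&\text{if }4\mid D,\\0,&\text{otherwise.}\end{cases}
\end{equation}
The case $4\nmid D$ goes back to Stein \cite{St}, and there is an independent proof in \cite{BCRR}. This article extends the computation to higher degrees. The main result is:

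\begin{theorem}\label{main}
Let $D\geq2$ and $n\geq1$, and write $K_j=K_j(\Z/D)$. Then
\[
|KSp_n(\Z/D)|=\begin{cases}2^{q(n)}\,c_n(D),&\text{if }4\mid D,\\ c_n(D),&\text{otherwise,}\end{cases}
\]
where $q(n)$ and $c_n(D)$ are given by the table
\[
\begin{array}{c|c|c||c|c|c}
n&q(n)&c_n(D)&n&q(n)&c_n(D)\\ \hline
8l-2&6l^2-4l&|K_n|\,|K_{n+1}/2|&8l+2&6l^2+3l&|K_n|\\
8l-1&6l^2-3l&|K_n|&8l+3&6l^2+3l&|K_n|\,|K_{n+1}/2|\\
8l&6l^2-2l&1&8l+4&6l^2+3l&|K_n/2|\,|K_{n+1}/2|\\
8l+1&6l^2+l&1&8l+5&6l^2+5l&|K_n/2|\,|K_{n+2}/2|
\end{array}
\]
Moreover, $KSp_n(\Z/D)$ is an elementary abelian $2$-group when $4\mid n$.
\end{theorem}

\noindent
For $n=2$ this is the stable form of (\ref{schur}), by the computation of $K_2(\Z/D)$ in \cite{DS}. The same dichotomy thus occurs in infinitely many degrees. For instance, $KSp_{8l}(\Z/D)$ is $(\Z/2)^{6l^2-2l}$ if $4\mid D$ and is zero otherwise.

The groups $K_j$ are computed by an algorithm of Antieau, Krause and Nikolaus \cite{AKN}, who also showed that the even ones eventually vanish. The exact range is due to Krause and Senger \cite{KS}. For $k\geq2$ and $i\geq1$ they proved that
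\begin{equation}\label{even}
K_{2i}(\Z/2^k)\neq0\quad\text{if and only if}\quad i\leq2^{k-2}.
\end{equation}
This vanishing has no symplectic analogue. For $l\geq 1$ we have $K_{8l+2}(\Z/4)=0$, whereas $KSp_{8l+2}(\Z/4)$ has order $2^{6l^2+3l}$.

When $4\nmid D$, Theorem \ref{main} follows quickly from \cite{AKN,FiP,Fr}. Its new content is the $2$-primary part for $4\mid D$. The closest earlier work is that of Park \cite{Pa}, see also \cite{AKQ}. He filters real topological cyclic homology by syntomic complexes. Assuming a real form of the Dundas--Goodwillie--McCarthy theorem, he obtains from this the slices of the real $K$-theory of $\Z/p^k$. We construct a spectral sequence of the same shape without that assumption, and we determine the ranks of all its differentials.

\medskip\noindent
For the homology of the finite groups themselves we obtain:

\begin{theorem}\label{homology}
Let $D\geq2$ and $g\geq9$. Then $H_3(Sp(2g,\Z/D))\cong K_3(\Z/D)$ and
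\[
H_4(Sp(2g,\Z/D))\cong\begin{cases}\Z/2\oplus\Z/2,&\text{if }D\equiv0\pmod 8,\\ \Z/4,&\text{if }D\equiv4\pmod 8,\\0,&\text{otherwise.}\end{cases}
\]
\end{theorem}

\noindent
For example, $H_3(Sp(2g,\Z/4))\cong\Z/24$.

\medskip\noindent
The $K$-theoretic proof of (\ref{schur}) in \cite{FP} rests on the Witt group $W(\Z/4)=\Z/8$. Its higher analogues are Ranicki's original, non-periodic, symmetric $L$-groups. We denote them by $L_n$, so that $L_0=W$.

\begin{theorem}\label{Lgroups}
Let $k\geq2$. Put $\delta=0$ if $k=2$ and $\delta=1$ if $k\geq3$. For $c\geq0$ we have
\[
\log_2|L_n(\Z/2^k)|=\begin{cases}
(c+1)(2c+1)+2+\delta,&n=4c,\\
(c+1)(2c+1)+\delta,&n=4c+1,\\
(c+1)(2c+1),&n=4c+2,\\
(c+1)(2c+3),&n=4c+3.\end{cases}
\]
\end{theorem}

\begin{remark}
We do not determine the isomorphism type of $KSp_n(\Z/D)$ for every $n$, nor the homology beyond degree $4$. The bound $g\geq9$ comes only from homological stability, and we do not claim that it is sharp.
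\end{remark}

\noindent
Section \ref{prelim} collects the results we use and reduces the problem to $D=2^k$. In Section \ref{proofs} we derive Theorems \ref{main} and \ref{Lgroups} from three propositions. Two of them bound the $L$-groups from above, by means of a spectral sequence. The third bounds them from below, by means of Weiss's chain bundles. The two bounds coincide, which forces the spectral sequence to degenerate. The propositions are proved in Sections \ref{synsec}, \ref{weisssec} and \ref{sssec}, and Theorem \ref{homology} is proved in Section \ref{homsec}.

Homology has integral coefficients, and tensor products and quotients of complexes are derived. For a finite abelian group $G$, we write $\lambda(G)$ for the exponent of $2$ in $|G|$.

\section{Preliminaries}\label{prelim}

\subsection{Hermitian $K$-theory}

Duality gives an action of $C_2$ on the connective spectrum $K(S)$. For a spectrum $Z$ with $C_2$-action, put $Z^{[2]}=Z\otimes\mathbb S^{2-2\sigma}$, where $\sigma$ is the sign representation. Then $(Z^{[2]})^{tC_2}=\Sigma^2Z^{tC_2}$.

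Let $L(S)$ be the genuine symmetric $L$-spectrum. Its homotopy groups in degrees $n\geq0$ are the groups $L_n(S)$ above \cite[III]{CDH}. Let $L^q$ and $L^s$ be the $4$-periodic quadratic and symmetric theories. By \cite{CDH,HS} there is a natural cofibre sequence
\begin{equation}\label{fund}
K(S)^{[2]}_{hC_2}\to KSp(S)\to\tau_{\geq0}\Sigma^2L(S).
\end{equation}
It maps to the norm sequence of $K(S)^{[2]}$. On the last term this map is induced by the ring maps $L(S)\to L^s(S)\to K(S)^{tC_2}$.

For $n\geq1$ the groups $K_n(\Z/p^k)$ and $KSp_n(\Z/p^k)$ are finite, by homological stability. Hence so are the groups $L_n(\Z/p^k)$, $n\geq0$. The latter are $2$-groups, being modules over $W(\Z_p)$.

\subsection{Syntomic cohomology}

Fix a prime $p$ and put $\F_p(i)=\Z_p(i)/p$. Sheaves are taken on the site of $p$-complete, $p$-torsion-free quasisyntomic rings. We use the following results.

\begin{enumerate}
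\item[(S1)] \cite{BMS}, \cite[\S14]{BS}. The Postnikov completion of the sheafification of $K(-;\Z_p)$ is $TC(-;\Z_p)$. Its odd homotopy sheaves vanish. Its $2i$-th homotopy sheaf is torsion-free, and its derived sections are the syntomic complexes $\Z_p(i)$. Thus $\Fil^i=\tau_{\geq2i}TC(-;\Z_p)$ is a complete multiplicative filtration with graded pieces $\Z_p(i)[2i]$, and it inherits the action of $C_2$.

\item[(S2)] \cite[\S5]{AMMN}, \cite{CMM}. Up to $p$-completion, $\Z_p(i)$ commutes with realizations of simplicial rings. If $A=\Z_p[[x_1,\dots,x_d]]$ and $i\geq1$, then $\Z_p(i)(A)$ has cohomology only in degrees $\leq i$. Moreover $\Fil^1(A)=\tau_{\geq1}K(A;\Z_p)$.

\item[(S3)] \cite{BM}. There is a class $v_1\in H^0(\F_p(p-1)(\Z_p))$ whose inversion turns $\F_p(*)(S)$ into $R\Gamma_{\rm et}(S[1/p],\mu_p^{\otimes*})$. If $S$ is regular and $p$-torsion-free, then the map $H^s(\F_p(i)(S))\to H^s_{\rm et}(S[1/p],\mu_p^{\otimes i})$ is bijective for $s<i$ and injective for $s=i$.

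\item[(S4)] \cite{AKN}. For $i\geq1$ the complex $\Z_p(i)(\Z/p^k)$ has cohomology only in degrees $1$ and $2$. Its $H^1$ is the $p$-part of $K_{2i-1}(\Z/p^k)$. Its $H^2$ is the $p$-part of $K_{2i-2}(\Z/p^k)$ if $i\geq2$, and is zero if $i=1$.
\end{enumerate}

\noindent
For the rings $\Z_p[[x_1,\dots,x_d]]$ and $\Z/p^k$ we modify weight zero, by setting $\Fil^0=K(-;\Z_p)$ and $\Z_p(0)=\Z_p$.

Let $\OK$ be the valuation ring of a complete algebraically closed extension $\mathbb K$ of $\Q_p$. By Suslin's theorem, $K(\OK;\Z_p)\simeq K(\mathbb K;\Z_p)$ is $ku^\wedge_p$, with $C_2$ acting by complex conjugation.

\begin{lemma}\label{points}
A map of sheaves of abelian groups with target $\F_p(i)$ or $\Z_p(i)$ is determined by its values on the rings $\OK$. In particular, $C_2$ acts on the sheaf $\Z_p(i)$ by $(-1)^i$.
\end{lemma}

\begin{proof}
Let $S$ be quasiregular semiperfectoid, with prism $(\Delta,I)$. Then $H^0(\F_p(i)(S))$ is a subgroup of $\Delta\{i\}/p$. On the latter, $v_1$ acts as a generator of $I$ \cite[\S2]{BM}, hence injectively. By (S3), a nonzero section of $\F_p(i)$ is therefore nowhere zero on some nonempty open and closed subset of ${\rm Spec}\,S[1/p]$. This subset is the spectrum of a nonzero Banach algebra, so it contains a point coming from a map $S\to\OK$.

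The case of $\Z_p(i)$ follows, since its groups of sections are torsion-free and $p$-adically separated.
\end{proof}

\subsection{Reduction to $D=2^k$}

Let $A_\bullet$ be the completed bar construction on the two maps $\Z_p[[x]]\to\Z_p$ given by $x\mapsto0$ and $x\mapsto p^k$. It is a simplicial resolution of $\Z/p^k$, with $A_d=\Z_p[[x_1,\dots,x_d]]$. The next lemma is an instance of an observation of Bhatt and Lurie, see \cite[App.~A]{EHKSY}.

\begin{lemma}\label{resolution}
The sequence {\rm(\ref{fund})} for $\Z/p^k$ is the realization of the sequences {\rm(\ref{fund})} for the rings $A_d$.
\end{lemma}

\begin{proof}
The matching maps of $A_\bullet\to\Z/p^k$ are surjections of local rings, so they induce surjections on $Sp$. Hence $Sp(A_\bullet)\to Sp(\Z/p^k)$ is a trivial Kan fibration. It follows that $|BSp(A_\bullet)^+|\to BSp(\Z/p^k)^+$ is a homology isomorphism of $H$-spaces, and so an equivalence. The same holds for $GL$. The groups $K_0$ and $KSp_0$ are equal to $\Z$ for all these rings.
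\end{proof}

\begin{lemma}\label{easy}
Let $n\geq1$.
\begin{enumerate}
\item The odd part of $KSp_n(\Z/p^k)$ is that of $K_n(\Z/p^k)$ if $n\equiv2,3\pmod4$, and is zero otherwise.
\item For odd $p$ and $n\equiv0,1,\dots,7\pmod8$, the $2$-part of $KSp_n(\Z/p^k)$ is that of
\[0,\quad0,\quad0,\quad K_n(\F_p),\quad\Z/2,\quad(\Z/2)^2,\quad\Z/2,\quad K_n(\F_p).\]
\item The group $KSp_n(\F_2)$ has odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{fund}), the odd part of $KSp_n$ is that of the $C_2$-coinvariants of $K_n$. The involution acts on $K_{2i-1}$ and $K_{2i-2}$ by $(-1)^i$. For the $p$-part this follows from (S4) and from Lemma \ref{points}, applied to $A_\bullet$. The prime-to-$p$ part is that of $\F_p$, where the claim is part of Quillen's computation. This proves (1).

The kernel of $Sp(2g,\Z/p^k)\to Sp(2g,\F_p)$ is a $p$-group. So (2) and (3) are the known results for finite fields \cite{Fr,FiP}.
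\end{proof}

Both sides of the formula in Theorem \ref{main} are multiplicative over the prime powers in $D$. For odd $p$, the group $K_j(\Z/p^k)/2$ has order $2$ if $j$ is odd, and vanishes if $j>0$ is even. By Lemma \ref{easy}, it remains to treat the $2$-part for $D=2^k$ with $k\geq2$.

\section{Proof of Theorems \ref{main} and \ref{Lgroups}}\label{proofs}

\subsection{Outline of the proof}

From now on $p=2$ and $R=\Z/2^k$ with $k\geq2$, and $K$-groups are completed at $2$. Let $V_i^s=H^s(\F_2(i)(R))$. Let $W_i^s$ be the cohomology of the cone of $v_1:\F_2(i-1)(R)\to\F_2(i)(R)$, where $\F_2(-1)=0$. There is an exact sequence
\begin{equation}\label{les}
\cdots\to V^s_{i-1}\xrightarrow{v_1}V^s_i\to W^s_i\xrightarrow{\partial}V^{s+1}_{i-1}\to\cdots
\end{equation}
Put $r_i=\lambda(K_{2i-1}(R)/2)$ for $i\geq1$. Put $e_i=\lambda(K_{2i-2}(R)/2)$ for $i\geq2$, and $e_1=0$. By (S4), $V^s_i$ has dimension $r_i$, $r_i+e_i$, $e_i$ for $s=0,1,2$, and vanishes for other $s$. Let $\rho\in V^1_1$ be the Kummer class of $-1$. The Bockstein $\beta$ is a derivation, with $\beta v_1=\rho$ and $\beta\rho=0$.

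For the ring $\Z_2$, the dimensions of $V^0_i,V^1_i,V^2_i$ are $1,2,0$ if $i=1$. If $i\geq2$, these groups are the Galois cohomology of $\Q_2$, of dimensions $1,3,1$, by (S3) and because $\rho^2\neq0$. So the nonzero groups $W^s_i(\Z_2)$ are
\begin{equation}\label{Z2}
W^0_0=\F_2,\qquad W^1_1=\Z_2^\times/2,\qquad W^1_2\cong\F_2,\qquad W^2_2=\F_2\rho^2.
\end{equation}

We need three propositions, whose proofs are postponed.

\begin{proposition}\label{syn}
The map $W_2^*(\Z_2)\to W^*_2$ is bijective. For $i\geq3$, the group $W^s_i$ vanishes unless $|s|\leq1$, we have $\dim W^0_i=\dim W^{-1}_i+\dim W^1_i$, and
\[
\begin{array}{c|cccc}
i&4c&4c+1&4c+2&4c+3\\ \hline
\dim W^{-1}_i&c&c&c&c+1\\
\dim W^{1}_i&c&c+1&c&c+1
\end{array}
\]
For even $i\geq4$, the map $\rho:W^0_{i-1}\to W^1_i$ is zero.
\end{proposition}

\begin{proposition}\label{lower}
There are homomorphisms $\nu$, defined on the groups $L_n(R)$, such that for all $c\geq0$:
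\begin{enumerate}
\item $\lambda(\nu L_{4c}(R))\geq(c+1)(2c+1)+1$, and the image of $L_{4c}(\Z_2)$ in $\nu L_{4c}(R)$ has order at most $4$;
\item $\lambda(\nu L_{4c+2}(R))\geq(c+1)(2c+1)$, and in case of equality this group is killed by $2$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{ss}
There are strongly convergent spectral sequences
\[E_1^{i,n}\Rightarrow KSp_n(R),\qquad\hE_1^{i,n}\Rightarrow L_{n-2}(R)\qquad(n\geq1),\]
with $d_r$ of bidegree $(r,-1)$, and a morphism $E\to\hE$ compatible with {\rm(\ref{fund})}. They also exist for $\Z_2$, and are natural for $\Z_2\to R\to\Z/4$. They have the following properties.
\begin{enumerate}
\item $\hE_1$ is the sum of copies $V^s_it^j$ of $V^s_i$, for $i,j\geq0$, placed in bidegree $(i,\,i+2+2j-s)$.
\item $E_1$ is the sum of the $V^s_it^j$ with $0\leq2j<i-2$ and of the $H^s(\Z_2(i)(R))t^j$ with $0\leq2j=i-2$. It maps to $\hE_1$ by inclusion and by reduction mod $2$, respectively.
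\item In $\hE_1$ we have $d_1(xt^j)=j\,v_1x\,t^{j-1}+\kappa_j(x)\,t^j$, for some maps $\kappa_j:V^s_i\to V^{s+2}_{i+1}$.
\item For even $j$ we have $\kappa_j(v_1^i)=\binom i2v_1^{i-1}\rho^2$.
\end{enumerate}
\end{proposition}

\noindent
We call $i$ the weight and $n$ the degree. In both spectral sequences we write $d'(xt^j)=j\,v_1x\,t^{j-1}$ for the first term of $d_1$.

\subsection{Proof of Theorem \ref{Lgroups}}

Put $P_d=\sum_{i-s=d}\dim W^s_i$. We have $W_0^0=\F_2$. Since $r_1=1+\delta$, we also have $\dim W^0_1=\delta$ and $\dim W^1_1=1+\delta$. Together with Proposition \ref{syn}, this gives $P_0=3+\delta$, $P_1=1+\delta$ and, for $d\geq2$,
\begin{equation}\label{Pd}
P_d=\begin{cases}4c+1,&d=4c,\ 4c+1,\ 4c+2,\\4c+3,&d=4c+3.\end{cases}
\end{equation}
By (\ref{les}), the homology of $(\hE_1,d')$ in degree $n+2$ has dimension $U_n=\sum_{l\geq0}P_{n-4l}$. This is the number in Theorem \ref{Lgroups}.

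Now $d'$ is the associated graded of $d_1$ for the filtration by $s$. Hence the rank of $d_1$ is at least that of $d'$ in each bidegree, and
\begin{equation}\label{upper}
\lambda(L_n(R))\leq U_n.
\end{equation}

We claim that equality holds for even $n$. For $n=4c+2$ this follows from Proposition \ref{lower}(2). That proposition then also gives
\begin{equation}\label{exponent}
2L_{4c+2}(R)=0.
\end{equation}

For $n=4c$, consider the subspace of $\hE_1$ spanned by $t^{2c}$, $V^1_1t^{2c}$ and $\rho^2t^{2c}$. It has dimension $3+\delta$. Its elements lift to $d_1$-cycles for $\Z_2$. These lifts are permanent cycles, since by (\ref{Z2}) the page $\hE_2(\Z_2)$ vanishes in degree $4c+1$.

The only differential which could hit our subspace is $\kappa_{2c}:V^0_1\to V^2_2$. For $\Z/4$ it vanishes by Proposition \ref{ss}(4), because $V^0_1=\F_2v_1$. It then vanishes for $R$, because $V^2_2(R)\cong V^2_2(\Z/4)$.

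So the image of $L_{4c}(\Z_2)$ in $L_{4c}(R)$ has order at least $2^{3+\delta}$. By Proposition \ref{lower}(1) we get $\lambda(\ker\nu)\geq1+\delta$, and therefore
\[\lambda(L_{4c}(R))\geq(c+1)(2c+1)+2+\delta=U_{4c}.\]
This proves the claim.

Every differential has its source or its target in even degree. Hence:
\begin{equation}\label{degenerate}
\text{in $\hE$, the maps $d_1$ and $d'$ have equal rank in each bidegree, and $d_r=0$ for $r\geq2$.}
\end{equation}
Thus (\ref{upper}) is an equality for all $n$. \qed

\subsection{Proof of Theorem \ref{main}}

We first deal with the integral terms of $E_1$.

\begin{lemma}\label{edge}
Let $i\geq2$.
\begin{enumerate}
\item $V^2_i$ is spanned by $v_1^{i-2}\rho^2$. For even $i$, the map $H^2(\Z_2(i)(R))\to V^2_i$ is bijective.
\item Let $4\mid i$. Then $v_1:V^2_i\to V^2_{i+1}$ is bijective, and the cokernel of $v_1:H^1(\Z_2(i)(R))\to V^1_{i+1}$ has dimension $e_i+\dim W^1_{i+1}$.
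\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from (\ref{les}) and Proposition \ref{syn}. Thus $H^2(\Z_2(i)(R))$ is cyclic. For even $i$ we have $\beta(v_1^{i-1}\rho)=v_1^{i-2}\rho^2$. The group is then generated by an integral Bockstein, so it is killed by $2$.

(2) Since $i-1$ is odd and greater than $1$, (\ref{even}) gives $e_i=e_{i+1}$. This proves the first claim, and shows that $V^1_{i+1}/v_1V^1_i=W^1_{i+1}$.

The integral classes have codimension $e_i$ in $V^1_i$. So it suffices to show that every $x\in V^1_i$ with $v_1x=0$ is integral. Write $x=\partial\xi$ with $\xi\in W^0_{i+1}$. Then $\rho x=\partial(\rho\xi)=0$, by Proposition \ref{syn}. Hence $v_1\beta x=\beta(v_1x)-\rho x=0$, and so $\beta x=0$. By (1), $x$ is integral.
\end{proof}

\begin{lemma}\label{collapse}
In $E$ we have $d_r=0$ for $r\geq2$. The maps $d_1$ and $d'$ have equal rank on $E_1^{i,n}$, unless $n=2i-1$ and $i\equiv3\pmod4$. In that case $d'=0$ and $d_1$ has rank $e_{i+1}$.
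\end{lemma}

\begin{proof}
By (S4), $E_1^{i,n}=0$ for $n\geq2i$. By Lemma \ref{edge}(1), $E_1^{i,n}\to\hE_1^{i,n}$ is bijective for $n\leq2i-2$. Hence $E_2^{i,n}\cong\hE_2^{i,n}$ for $n\leq2i-5$. The target of a nonzero $d_r$ with $r\geq2$ would satisfy $n\leq2i-6$. So (\ref{degenerate}) gives $d_r=0$, by induction on $r$. It also gives the equality of ranks for $n\leq2i-2$.

Let $n=2i-1$. For even $i$, the source is $H^1(\Z_2(i)(R))$, on which $d_1=d'$. For odd $i$, put $j=(i-3)/2$. Then
\begin{equation}\label{top}
E_1^{i,2i-1}=V^0_it^j,\qquad\hE_1^{i,2i-1}=V^0_it^j\oplus V^2_it^{j+1}.
\end{equation}
If $i\equiv1\pmod4$, then $d_1$ and $d'$ both vanish on the extra summand, and (\ref{degenerate}) applies. If $i\equiv3\pmod4$, then $j$ is even. So $d'$ vanishes on $V^0_it^j$, while $d_1$ maps it onto $V^2_{i+1}t^j$ by Proposition \ref{ss}(4).
\end{proof}

We can now count. The complex $(E_1,d_1)$ is the direct sum of blocks indexed by $l\geq0$, where the $l$-th block consists of the terms with $j\in\{2l,2l+1\}$. Put $m=4l+2$. The $d'$-homology of this block consists of:
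\begin{itemize}
\item $H^s(\Z_2(m)(R))$, $V^s_{m+1}$ and $V^s_{m+2}$, in degrees $8l+4-s$, $8l+5-s$ and $8l+6-s$;
\item the kernel and the cokernel of $v_1:H^s(\Z_2(m+2)(R))\to V^s_{m+3}$, in degrees $8l+8-s$ and $8l+7-s$;
\item a contribution of dimension $\dim W^s_i$ in degree $i+m-s$, for each $i\geq m+4$.
\end{itemize}
By Lemma \ref{edge}, and since $\dim W^1_{m+3}=l+2$, the second item contributes $e_{m+2}+l+2$ in degree $8l+6$ and $\lambda(K_{8l+7}(R))+l+2$ in degree $8l+7$. By Lemma \ref{collapse}, passing from $d'$ to $d_1$ subtracts $e_{m+2}$ in degrees $8l+4$ and $8l+5$. So the contribution of the $l$-th block to $\lambda(KSp_n(R))$ is
\[
\begin{array}{c|l||c|l}
n&&n&\\ \hline
8l+2&\lambda(K_n(R))&8l+6&r_{m+2}+e_{m+2}+l+2\\
8l+3&\lambda(K_n(R))+e_{m+1}&8l+7&\lambda(K_n(R))+2l+3\\
8l+4&r_{m+1}+e_{m+1}&8l+8&3l+4\\
8l+5&r_{m+1}+r_{m+2}&\geq8l+9&P_{n-m}
\end{array}
\]
For $n=8l+2,\dots,8l+9$, the earlier blocks contribute $\sum_{l'<l}P_{n-2-4l'}$. By (\ref{Pd}) this equals $6l^2+ul$, with $u=3,3,3,5,7,7,7,9$ respectively. Adding up gives the table of Theorem \ref{main}.

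Finally, let $4\mid n$ and put $i=n/2+1$. This is the lowest weight in degree $n$. It is odd, so $E_1^{i,n}$ is killed by $2$. Thus $2KSp_n(R)$ lies in filtration $\geq i+1$. The two groups in (\ref{top}) have the same image under $d_1$, so $E_\infty\to\hE_\infty$ is injective in bidegree $(i+1,n)$. It is injective in higher weights by the proof of Lemma \ref{collapse}. Hence $2KSp_n(R)$ embeds in $2L_{n-2}(R)$, which is zero by (\ref{exponent}). \qed

\section{Proof of Proposition \ref{syn}}\label{synsec}

Let $S=\Z_2\langle\epsilon\rangle$ be the free animated $\Z_2$-algebra on a class of homological degree $1$. The crystallinity theorem of Hahn, Levy and Senger \cite{HLS} gives, for $k\geq2$, an equivalence
\[\F_2(*)(\Z/2^k)/v_1\simeq\F_2(*)(S)/v_1\]
over $\F_2(*)(\Z_2)$. We use it in weights $\geq2$, where our convention on weight zero plays no role. The right-hand side is also computed in \cite{HLS}. We give a direct computation, because we need the action of $\rho$ as well.

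\subsection{A two-term complex}

We recall some facts from \cite[\S\S2,3]{BM}. Let $\Delta$ and $\overline\Delta$ denote prismatic and Hodge--Tate cohomology, and let $\cN^j$ be the $j$-th Nygaard graded piece of $\Delta$, reduced mod $2$.
\begin{itemize}
\item $H^*(\cN^*(\Z_2))=\F_2[\theta,\alpha]/\alpha^2$, with $\theta\in H^0(\cN^2)$ and $\alpha\in H^1(\cN^2)$.
\item The class $v_1$ has Nygaard filtration $2$, with leading term $\theta$.
\item The Frobenius $\varphi:\cN^*\to\overline\Delta\{*\}/2$ is the localization at $\theta$.
\item The Nygaard filtration induces a multiplicative filtration $\cT^\bullet$ on $\cT^0=\overline\Delta\{i\}/2$. Its $j$-th graded piece is the cone of $\theta:\cN^{j-2}\to\cN^j$.
\end{itemize}

By definition, $\F_2(i)/v_1$ is the fibre of $\varphi-{\rm can}:\cN^{\geq i}\Delta\{i\}/(2,v_1)\to\cT^0$. The source is an extension of $\cN^i$ by $\cT^{i+1}$. On $\cT^{i+1}$ the map $\varphi$ vanishes and ${\rm can}$ is the natural inclusion. These statements are immediate on quasiregular semiperfectoid rings, and extend by descent and animation. So $\F_2(i)/v_1$ is the fibre of
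\[\psi=\varphi-{\rm can}:\cN^i\to\cT^0/\cT^{i+1},\]
where ${\rm can}$ factors through $\cN^i\to\cT^i/\cT^{i+1}$.

\subsection{The computation for $\Z_2\langle\epsilon\rangle$}

Give $\epsilon$ internal degree $1$. Then ${\rm can}$ preserves the internal degree $w$, and $\varphi$ doubles it. The part $w=0$ is given by (\ref{Z2}). From now on $w\geq1$ and $i\geq2$.

The base change of $\cN^*(S)$ along $\cN^*(\Z_2)\to\F_2$ is $\bigoplus_jL\Omega^j_{S/\Z_2}[-j]/2$. In internal degree $w$ it has the basis $b_w=\epsilon\,(d\epsilon)^{[w-1]}$, $a_w=(d\epsilon)^{[w]}$. As $\cN^1(\Z_2)=0$, these lift to a basis of $H^*(\cN^*(S))$ over $H^*(\cN^*(\Z_2))$. So the part of internal degree $w$ is free over $\F_2[\theta]$ on four classes:
\[
\begin{array}{l|cccc}
&b_w&a_w&\alpha b_w&\alpha a_w\\ \hline
\text{Nygaard degree}&w-1&w&w+1&w+2\\
\text{cohomological degree}&-1&0&0&1
\end{array}
\]

These classes are also a basis of the first page of the spectral sequence of $\cT^\bullet$. This filtration is complete in each internal degree. Indeed, it is complete for polynomial rings, and in a fixed internal degree the bar resolution of $S$ is a finite colimit. The first differential is $\alpha$-linear and lifts the de Rham differential. Thus $d_1b_w=wa_w$ and $d_1(\alpha b_w)=w\alpha a_w$, and nothing survives for odd $w$.

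For $w=2u$, the abutment is identified by $\varphi$ with the part of $H^*(\cN^*(S))[\theta^{-1}]$ of Nygaard degree $i$ and internal degree $u$. Comparing cohomological degrees, we find:
\begin{itemize}
\item if $u\equiv i\pmod2$, then $d_2b_w=\alpha b_w$, and $a_w$, $\alpha a_w$ survive;
\item if $u\not\equiv i\pmod2$, then $d_2a_w=\alpha a_w$, and $b_w$, $\alpha b_w$ survive.
\end{itemize}
In both cases $\varphi(\theta^hx_u)$ is detected by $x_{2u}$, for $x\in\{b,a,\alpha b,\alpha a\}$.

Consider now $\psi$ on cohomology. The map ${\rm can}$ kills the multiples of $\theta$. The map $\varphi$ sends the remaining basis elements of $H^*(\cN^i)$ into filtration $>i$. So the image of $\psi$ is the sum of the images of $\varphi$ and ${\rm can}$. The first accounts for all survivors of filtration $\leq i$, and the second for all classes of filtration exactly $i$.

Hence $\coker\psi$ has as a basis the classes of filtration $i-1$ which support a nonzero $d_2$. It is spanned by $b_i$ if $i\equiv0\pmod4$, by $a_{i-1}$ if $i\equiv1\pmod4$, and it is zero otherwise. Counting basis elements gives the dimensions of the source and target of $\psi$:
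\[
\begin{array}{c|cccc}
i&4c&4c+1&4c+2&4c+3\\ \hline
\text{degree }-1&(2c+1,\,c+2)&(2c+1,\,c+1)&(2c+2,\,c+2)&(2c+2,\,c+1)\\
\text{degree }1&(2c-1,\,c-1)&(2c,\,c)&(2c,\,c)&(2c+1,\,c)
\end{array}
\]
This yields the stated dimensions of $W^{\pm1}_i$. The source and the target both have Euler characteristic zero, which yields $\dim W^0_i$. For $i=2$ the part $w\geq1$ vanishes.

For even $i\geq4$, the map $\psi$ is onto in degree $0$. So $W^1_i\to H^1(\cN^i(S))$ is injective. As $\rho$ maps to $H^1(\cN^1(\Z_2))=0$, we get $\rho W^0_{i-1}=0$. \qed

\section{Proof of Proposition \ref{lower}}\label{weisssec}

\subsection{Preliminaries on chain bundles}\label{bundles}

Let $S$ be a commutative ring and $B$ a perfect complex over $S$. Denote by $Q_n(B)$, $Q^n(B)$ and $\hQ^n(B)$ the $n$-th homotopy groups of the homotopy orbits, the homotopy fixed points and the Tate construction of $C_2$ acting on $B\otimes_SB$. Extend these functors to all complexes by filtered colimits. There is an exact sequence
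\[\cdots\to Q_n(B)\to Q^n(B)\xrightarrow{J}\hQ^n(B)\to Q_{n-1}(B)\to\cdots\]

On perfect complexes, the functor $X\mapsto{\rm Hom}(X\otimes X,S)^{tC_2}$ is represented by a complex $\Lambda$. We have $\pi_a\Lambda=\widehat H^{-a}(C_2;S)$, on which $s\in S$ acts by $s^2$. Moreover $\hQ^n(B)=\pi_n(B\otimes\Lambda)$. A \emph{chain bundle} is a map $\gamma:B\to\Lambda$. It defines
\[J_\gamma=J-(1\otimes\gamma)f:Q^n(B)\to\hQ^n(B),\]
where $f:Q^n(B)\to\pi_n(B\otimes B)$ is the forgetful map.

Let $L_n(\gamma)$ be the cobordism group of symmetric Poincar\'e complexes with a lift of their normal chain bundle to $B$. Weiss's theorem \cite{We}, see also \cite{BR}, provides natural exact sequences
\begin{gather*}
\cdots\to L^q_n(S)\to L_n(\gamma)\to N_n(\gamma)\to L^q_{n-1}(S)\to\cdots,\\
\cdots\to N_n(\gamma)\to Q^n(B)\xrightarrow{J_\gamma}\hQ^n(B)\to N_{n-1}(\gamma)\to\cdots
\end{gather*}
For $B=\tau_{\geq a}\Lambda$, the group $L_n(\gamma)$ is the $L$-group of the Poincar\'e structure with linear part $\tau_{\geq a}\Lambda$, in the sense of \cite{CDH}. So $a=0$ gives $L_n(S)$, and the colimit as $a\to-\infty$ gives $L^s_n(S)$.

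We take $S=R$ and $B=\tau_{\geq0}\Lambda$, and let $\nu:L_n(R)\to Q^n(B)$ be the resulting map. The odd groups $L^q_*(R)=L^q_*(\F_2)$ vanish. Hence $\nu L_n(R)=\ker J_\gamma$ for even $n$.

\subsection{The universal chain bundle of $\Z/2^k$}

Let $C$ be the minimal free resolution of $\F_2$ over $R$. It is the divided power algebra $R\langle x,y\rangle$, with $|x|=1$, $|y|=2$, $dx=2$ and $dy=2^{k-1}x$. Write $C\otimes C=R\langle x,y,x',y'\rangle$, and let $T$ be the transposition. Let $M=(\Z\xrightarrow{2}\Z)$, in degrees $1$ and $0$.

\begin{lemma}\label{split}
\begin{enumerate}
\item $\Lambda\simeq\bigoplus_{a\in\Z}C[a]$.
\item $C[a]\otimes_RC[a]\simeq\bigoplus_{b\geq a}M[b]\otimes_\Z M[b]$, as complexes of $\Z[C_2]$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\pi_a\Lambda=\Z/2$, generated by $1$ for even $a$ and by $2^{k-1}$ for odd $a$. It suffices to extend these generators to Tate cocycles on $C\otimes C$. Up to signs, such a cocycle is a sequence of linear forms $\gamma_j$ on $(C\otimes C)_j$ with
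\[\gamma_j\circ d=\gamma_{j+1}\circ(1+(-1)^{j+a}T).\]
For odd $a$ take $\gamma_0(1)=2^{k-1}$. For even $a$ take $\gamma_0(1)=1$, $\gamma_1(x)=2$ and $\gamma_2(xx')=-2$. In both cases, send all other monomials to zero.

(2) Since $k\geq2$, we can form $z=y-y'+2^{k-2}xx'$. It is a cycle, and $Tz=-z$. We have $C\otimes C=C\langle x-x',z\rangle$, so the homology has the $\F_2$-basis $z^{[h]}$, $(x-x')z^{[h]}$, for $h\geq0$. As $M\otimes M=\Z\langle x,x'\rangle$, the equivariant map $\bigoplus_h(M\otimes M)z^{[h]}\to C\otimes C$ is a quasi-isomorphism. This is the case $a=0$, and the other cases follow by shifting.
\end{proof}

For a complex $X$, let $\ind_n(X)=\lambda(\ker J)-\lambda(\coker J)$ be the index of $J$ in degree $n$. Write $\ind(X)=\sum_n\ind_n(X)\,u^n$.

\begin{lemma}\label{moore}
Over $\Z$, the kernel of $J$ on $Q^*(M[b])$ has order $2$. It lies in degree $2b$ for even $b$, and in degree $2b+1$ for odd $b$. Moreover $\ind(M[b])$ equals $u^{2b}-u^{2b+2}/(1-u)$ for even $b$, and $-u^{2b+2}/(1-u)$ for odd $b$.
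\end{lemma}

\begin{proof}
We have $\hQ^n=\Z/2$ for all $n$. The complex $M[b]\otimes M[b]$ has homology $\Z/2$ in degrees $2b$ and $2b+1$. So $Q_n=0$ for $n<2b$, $Q^n=0$ for $n>2b+1$, and $Q_{2b}\cong Q^{2b+1}\cong\Z/2$. By exactness, it suffices to show that the norm $Q_{2b}\to Q^{2b}$ is nonzero exactly for even $b$.

For odd $b$, the norm of the generator comes from $Q^{2b}(\Z[b])=0$. For even $b$, it is the class of $2\in M\otimes M$. If this class vanished, there would be $\phi=hx+h'x'$ with $d\phi=2$ and with $(1-T)\phi=(h-h')(x-x')$ a boundary. Then $h+h'=1$ and $h-h'$ would be even, which is impossible.
\end{proof}

\subsection{The index estimate}

Let $k_n(X)$ be the value of $\lambda$ on the image of $Q_n(X)\to Q^n(X)$, that is, on $\ker J$. Then
\[\ind_n=k_n+k_{n-1}-\lambda(Q_{n-1}).\]
By Lemma \ref{split}(2), $Q_n(C[a])=\bigoplus_{b\geq a}Q_n(M[b])$. The norm map of the right-hand side factors through $Q^n(C[a])$. Hence
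\begin{equation}\label{kn}
k_n(C[a])\geq\sum_{b\geq a}k_n(M[b]),\qquad\ind_n(C[a])\geq\sum_{b\geq a}\ind_n(M[b]).
\end{equation}

Now $B=\bigoplus_{a\geq0}C[a]$. The group $Q^n(B)$ is the sum of the $Q^n(C[a])$ and of the cross terms $\pi_n(C[a]\otimes C[a'])$ with $a<a'$. The map $J$ vanishes on the cross terms, each of which has Poincar\'e series $u^{a+a'}/(1-u)$. Thus, coefficientwise,
\[
\ind(B)\ \geq\ \sum_{b\geq0}(b+1)\ind(M[b])+\frac{u}{(1-u)^2(1-u^2)}
=\frac{1+u^4}{(1-u^4)^2}+\frac{u}{(1-u)(1-u^2)^2}.
\]
On the right, $u^{4c}$ and $u^{4c+2}$ both have coefficient $(c+1)(2c+1)$.

The map $J_\gamma-J$ factors through the finite group $\pi_n(B\otimes B)$. So $J_\gamma$ and $J$ agree on a subgroup of finite index, and have the same index. For $n=4c$ and $n=4c+2$ we obtain
\begin{equation}\label{indexbound}
\lambda(\nu L_n(R))\geq(c+1)(2c+1)+\lambda(\coker J_\gamma).
\end{equation}

This proves the inequality in part (2) of the proposition. If it is an equality, then so are the inequalities (\ref{kn}) for $n=4c+2$. By Lemma \ref{moore}, $J$ is then injective on each $Q^n(C[a])$. So $Q^n(B)$ is killed by $2$.

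For the inequality in part (1), we show that $J_\gamma$ is not onto in degree $4c$. Over $\F_2$ we have $\Lambda=\bigoplus_a\F_2[a]$. Consider the projection of $\hQ^{4c}=\pi_{4c}(\tau_{\geq0}\Lambda\otimes\Lambda)$ to the summand $\F_2[2c]\otimes\F_2[2c]$. Its composites with $J$ and with $(1\otimes\gamma)f$ are both the projection to $Q^{4c}(\F_2[2c])=\F_2$. So it vanishes on the image of $J_\gamma$. Its pull-back to $R$ is nonzero, since $\pi_{2c}\Lambda$ is unchanged by $R\to\F_2$. Now (\ref{indexbound}) gives the inequality.

Finally, over both $\Z$ and $\Z_2$, the complex $\Lambda$ is a sum of even shifts of $\Z/2$. So the groups $N_{4c}$ are the same for these two rings. They are cyclic, being quotients of $L_{4c}(\Z)=\Z$. Thus the image of $L_{4c}(\Z_2)$ in $Q^{4c}(B)$ is cyclic. The endomorphism $2$ of $B$ is null and induces $4$ on $Q^*(B)$. So this image has order at most $4$. \qed

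\section{Proof of Proposition \ref{ss}}\label{sssec}

We construct filtrations naturally on the rings $A=\Z_2[[x_1,\dots,x_d]]$, and then use the resolution $A_\bullet$. The outcome is modelled on the slice spectral sequence of R\"ondigs and {\O}stv{\ae}r for fields \cite{RO}.

By \cite{GO}, the residue fields of $A[1/2]$ have bounded $2$-cohomological dimension. So $A[1/2]$ has finite $2$-cohomological dimension $N$. From (S2) and (S3) we get:
\begin{equation}\label{bounds}
\begin{gathered}
\text{$\F_2(i)(A)$ has cohomology only in degrees $0,\dots,\min(i,N)$;}\\
\text{$\F_2(i)(A)/v_1$ has cohomology only in degrees $i-1$ and $i$, and vanishes for $i>N+1$.}
\end{gathered}
\end{equation}

\subsection{Comparison with homotopy fixed points}

\begin{lemma}\label{hlp}
\begin{enumerate}
\item $L_n(A)\to L^s_n(A)$ is bijective for $n\geq-2$.
\item $L^s(A)\to K(A)^{tC_2}$ is a $2$-adic equivalence.
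\end{enumerate}
\end{lemma}

\noindent
A general comparison theorem of type (1) is due to Schlichting \cite{Sch}. For (2) we follow the strategy used for Dedekind rings in \cite[III]{CDH}.

\begin{proof}
(1) We use Section \ref{bundles}. Let $P$ be $A/2$, with the module structure twisted by Frobenius. It is finite free over $A/2$, so it has projective dimension $1$ over $A$. Hence $\Lambda=\bigoplus_{a\text{ even}}P[a]$.

Passing from $\tau_{\geq a+2}\Lambda$ to $\tau_{\geq a}\Lambda$ enlarges the source and the target of $J_\gamma$. The map induced on the quotients is
\[Q^n(P[a])\oplus\pi_n(P[a]\otimes\tau_{\geq a+2}\Lambda)\to\pi_n(P[a]\otimes\Lambda).\]
On the second summand it is the inclusion, up to sign. Since $P\otimes P$ lies in degrees $0$ and $1$, this map is bijective for $n\geq2a+2$. For $a\leq-2$, the groups $N_n$ and $L_n$ are therefore unchanged when $n\geq-2$.

(2) On regular schemes of finite dimension, $L^s$ and $K^{tC_2}$ satisfy localization and d\'evissage \cite{CHN}. For $A[1/2]$ the assertion is the homotopy fixed point theorem of \cite{BKSO}. It remains to treat $A/2$.

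By \cite{GL}, the spectra $K(X)/2$, for $X$ a regular subscheme of ${\rm Spec}\,A/2$, are uniformly bounded above. So their Tate constructions commute with passage to generic points. By noetherian induction, we are reduced to a field $F$ of characteristic $2$ with $[F:F^2]=2^h<\infty$.

For such a field, $L^s_*(F)$ is $2$-periodic, with $L_0^s=W(F)$ and $L_1^s=0$. By \cite{GL}, $K_i(F;\Z_2)$ is the completion of the Milnor group $K^M_i(F)$. It is torsion-free, vanishes for $i>h$, and $C_2$ acts on it by $(-1)^i$. So the Tate spectral sequence lies in even total degrees. Thus $\pi_1K(F)^{tC_2}=0$, and the ring $\pi_0K(F)^{tC_2}$ has a finite filtration with graded ring $K^M_*(F)/2$.

The determinant shows that $\langle a\rangle-1\in W(F)$ maps to a class of filtration $1$ with symbol $\{a\}$. Let $I\subset W(F)$ be the fundamental ideal. We obtain maps $I^i/I^{i+1}\to K^M_i(F)/2$ which are left inverse to Milnor's surjections, and hence bijective. As $I^{h+1}=0$, the ring map $L^s(F)\to K(F)^{tC_2}$ is an equivalence.
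\end{proof}

Put $F^i=((\Fil^i)^{[2]})^{hC_2}$ and $\hF^i=\Sigma^2(\Fil^i)^{tC_2}$. These filtrations are complete on $A$, because $\Fil^i(A)$ is $i$-connective. By Lemma \ref{hlp} and (\ref{fund}), in positive degrees $F^0(A)$ and $\hF^0(A)$ are the $2$-completions of $KSp(A)$ and $\tau_{\geq0}\Sigma^2L(A)$.

\subsection{The graded pieces and the first differential}

By Lemma \ref{points}, the graded pieces are computed by the periodic complex on $\Z_2(i)$ whose differentials are alternately $0$ and $2$. Writing $\F_2(i)t^j=\F_2(i)[i+2+2j]$, we have on $A$
\[\gr^i\hF=\bigoplus_{j\in\Z}\F_2(i)t^j.\]
Likewise $\gr^iF$ is the sum of the terms with $2j<i-2$ and, for even $i$, of $\Z_2(i)[2i]$. The last term maps by reduction to the summand with $2j=i-2$.

Consider the component of the boundary map $\gr^i\hF\to\Sigma\gr^{i+1}\hF$ from $t^j$ to $t^{j'}$. It comes from a map of sheaves of spectra
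\[\F_2(i)\to\F_2(i+1)[2(j'-j+1)].\]
It is null for $j'<j-1$. For $j'=j-1$ it is a map of sheaves of abelian groups. By Lemma \ref{points}, it is then determined by the classical differential $d_3$ in the Tate spectral sequence of $ku$, so it equals $jv_1$. For $R$ and $\Z_2$, the components with $j'>j$ vanish on cohomology, for degree reasons. This gives formula (3).

For (4) we may work over $\Z_2$, in the multiplicative spectral sequence of $(\Fil^\bullet)^{tC_2}$. Reduction of the coefficients mod $2$ is an injective ring map from its first page to $H^*(\F_2(*)(\Z_2))[y^{\pm1}]$, where $y$ generates $H^1(C_2;\F_2)$. It is given by
\[xt^j\mapsto xy^{i-2j}+\beta(x)y^{i-2j-1},\qquad x\in V^*_i.\]
The cycle $\zeta=d_1t=v_1t^0$ maps to $v_1y+\rho$. Since $\rho^3=0$, it follows that
\[\zeta^it^j=v_1^it^j+\binom i2v_1^{i-2}\rho^2t^{j+1}.\]
For even $j$ the left-hand side is a $d_1$-cycle. Applying (3) to the right-hand side gives (4).

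\subsection{Removing the terms with $j<0$}\label{truncate}

We evaluate everything on $A$. Let $O^i\subset\gr^i\hF$ be the sum of the terms with $j$ odd and negative. Let $\gr^i_+$ be the sum of the terms with $j\geq0$. Define
\[\tF^0=\hF^0,\qquad\tF^i=\hF^{i-1}\times_{\gr^{i-1}\hF}O^{i-1}\quad(i\geq1).\]
This is a complete filtration, and it receives a map from $\hF^\bullet$.

The cofibre of $\gr^i_+\to\gr^i\tF$ is the cone of the map
\[\bigoplus_{l<0}\Sigma^{-1}\F_2(i-1)t^{2l+1}\to\bigoplus_{l<0}\F_2(i)t^{2l}\]
induced by the boundary. This map is triangular, with diagonal entries $v_1$. So its cone is filtered by the complexes $(\F_2(i)/v_1)[i+2+4l]$ with $l<0$. By (\ref{bounds}), the cone lies in negative degrees, and it vanishes for large $i$.

Also by (\ref{bounds}), $\gr^i_+$ is $2$-connective, and its connectivity tends to infinity with $i$. By completeness, the connectivity of $\tF^i$ tends to infinity. By descending induction, $\pi_0\tF^i=\pi_1\tF^i=0$ for all $i$. Therefore $\widehat G^i=\tau_{\geq1}\tF^i$ is a filtration of $\tau_{\geq1}\hF^0$ with graded pieces $\gr^i_+$. Its boundary maps are the restrictions of those of $\hF$.

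For $i\geq2$ the same construction applies to $F$, since $O^{i-1}$ is also a summand of $\gr^{i-1}F$. It gives a filtration $G^i$ mapping to $\widehat G^i$, whose graded pieces are the terms of $\gr^iF$ with $j\geq0$. We have $G^2=\tau_{\geq1}F^0$, because $\gr^0F$ and $\gr^1F/O^1$ lie in degrees $\leq0$.

Now evaluate $G^i$ and $\widehat G^i$ on $A_\bullet$, realize, and complete at $2$. The connectivity still tends to infinity with $i$, because it does so in each simplicial degree and all terms are connective. So the resulting spectral sequences converge strongly. Lemma \ref{resolution} identifies the abutments, and (S2) identifies the first pages. Naturality for $\Z_2\to R$ comes from $A_0=\Z_2$. Naturality for $R\to\Z/4$ comes from the map of resolutions given by $x\mapsto2^{k-2}x$. \qed

\section{Proof of Theorem \ref{homology}}\label{homsec}

The ring $\Z/D$ has unitary stable rank $1$. So \cite[Thm.~A]{SW} gives $H_n(Sp(2g,\Z/D))\cong H_n(Sp(\Z/D))$ for $3n\leq2g-6$. We may thus work with $BSp(\Z/D)^+$.

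This space is the product of the localizations, at all primes, of the spaces $BSp(\Z/p^k)^+$. All factors are simply connected, and at most one has $H_2\neq0$. So $H_3$ and $H_4$ are the direct sums of the corresponding groups of the factors.

By Lemma \ref{easy}, a factor localized at an odd prime is $2$-connected, has the same $\pi_3$ as $K$-theory, and has $\pi_4=0$. For odd $p$, the factor at $2$ is the localized fibre of $\psi^p-1$ on $BSp$ \cite{Fr}. It is $2$-connected, has the same $\pi_3$ as $K$-theory, and has $\pi_4=\eta\pi_3$. In both cases $H_3=\pi_3$ and $H_4=0$. For $\F_2$ the factor at $2$ is contractible.

It remains to treat $X=BSp(R)^+_{(2)}$. By Section \ref{proofs}, the groups $\pi_nX$ with $n\leq4$ are those of $G^2/G^4$, namely
\[\pi_2=\Z/2,\qquad0\to V^2_3\to\pi_3\to K_3(R)\to0,\qquad\pi_4=V^1_3.\]
Let $Y=S^2\cup_2e^3$. Let $\tilde\eta:S^4\to Y$ be a map which projects to $\eta$ on the top cell, for instance the attaching map of the $5$-cell of $SU(3)/SO(3)$. It generates the stable group $\pi^s_4(Y)=\Z/4$.

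\begin{lemma}\label{eta}
We have $\eta\pi_2=V^2_3$, and the image of $\tilde\eta^*:[Y,X]\to\pi_4$ is $v_1V^1_2$.
\end{lemma}

\begin{proof}
The sheaf $\cP=\tau_{\geq4}(F^2/F^4)$ has two homotopy sheaves, $\pi_4=\Z_2(2)$ and $\pi_5=\F_2(3)$. The construction of Section \ref{truncate} gives a natural map $\cP(A)\to(G^2/G^4)(A)$. It is an equivalence, because it is one on graded pieces.

The map $\tilde\eta$ induces $\Sigma\cP/2\to\cP$, which restricts to $\eta$ on $\Sigma\cP$. Its source is $5$-connective and its target is $5$-truncated. So it factors as
\[\Sigma\cP/2\to\F_2(2)[5]\to\F_2(3)[5]\to\cP.\]
The middle map is $v_1$. This follows from Lemma \ref{points}, since $\eta:\pi_4BSp\to\pi_5BSp$ is onto. Now evaluate on $A_\bullet$. The first map is onto on $\pi_3$ and $\pi_4$, because $V^s_3=0$ for $s\geq3$. As $v_1V^2_2=V^2_3$, both claims follow.
\end{proof}

The kernel of the Hurewicz map $\pi_4\to H_4(X)$ is the image of $\pi_4$ of the $3$-skeleton. We may take this skeleton to be a wedge of $Y$ and of $3$-spheres. Since $X$ is an infinite loop space, the map factors through the stable $\pi_4$ of the skeleton. So the kernel is the image of $\tilde\eta^*$.

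Whitehead's exact sequence \cite{Wh} therefore reads
\[0\to V^1_3/v_1V^1_2\to H_4(X)\to\Gamma(\pi_2)=\Z/4\to\pi_3\to H_3(X)\to0,\]
where the image of $\Gamma(\pi_2)$ is $\eta\pi_2=V^2_3$. Hence $H_3(X)\cong K_3(R)$. Moreover, (\ref{les}) and Proposition \ref{syn} give an exact sequence
\[0\to V^1_3/v_1V^1_2\to W^1_3\cong\Z/2\to V^2_2\cong\Z/2\to V^2_3\to0.\]

If $k=2$, then $V^2_3=0$ by (\ref{even}). Thus $V^1_3=v_1V^1_2$ and $H_4(X)\cong\Z/4$.

If $k\geq3$, then $V^2_3=\Z/2$, and $H_4(X)$ is an extension of $2\Gamma(\pi_2)\cong\Z/2$ by $\Z/2$. Let $\xi$ generate $\pi_2=H_2(X)$. The Pontryagin product $\xi\cdot\xi$ is killed by $2$. It is represented by a map $S^2\times S^2\to X$, so its image in $\Gamma(\pi_2)$ is the Whitehead product $[\xi,\xi]$, which is twice a generator. The extension therefore splits, and $H_4(X)\cong\Z/2\oplus\Z/2$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AKQ} G. Angelini-Knoll, H. J. Kong, J. D. Quigley, \emph{Real syntomic cohomology}, arXiv:2505.24734.

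\bibitem{AKN} B. Antieau, A. Krause, T. Nikolaus, \emph{On the $K$-theory of $\Z/p^n$}, arXiv:2405.04329.

\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem{BR} M. Banagl, A. Ranicki, \emph{Generalized Arf invariants in algebraic $L$-theory}, Adv. Math. 199 (2006).

\bibitem{BCRR} D. Benson, C. Campagnolo, A. Ranicki, C. Rovi, \emph{Cohomology of symplectic groups and Meyer's signature theorem}, Algebr. Geom. Topol. 18 (2018).

\bibitem{BKSO} A. J. Berrick, M. Karoubi, M. Schlichting, P. A. {\O}stv{\ae}r, \emph{The homotopy fixed point theorem and the Quillen--Lichtenbaum conjecture in Hermitian $K$-theory}, Adv. Math. 278 (2015).

\bibitem{BM} B. Bhatt, A. Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).

\bibitem{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

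\bibitem{BS} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem{CDH} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories I, II, III}, arXiv:2009.07223, 2009.07224, 2009.07225.

\bibitem{CHN} B. Calm\`es, Y. Harpaz, D. Nardin, \emph{A motivic spectrum representing hermitian $K$-theory}, arXiv:2402.15136.

\bibitem{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem{DS} R. K. Dennis, M. R. Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. 18 (1975).

\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem{FiP} Z. Fiedorowicz, S. Priddy, \emph{Homology of classical groups over finite fields and their associated infinite loop spaces}, Lecture Notes in Math. 674, Springer, 1978.

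\bibitem{Fr} E. Friedlander, \emph{Computations of $K$-theories of finite fields}, Topology 15 (1976).

\bibitem{FP} L. Funar, W. Pitsch, \emph{Finite quotients of symplectic groups vs mapping class groups}, arXiv:2004.04129.

\bibitem{GO} O. Gabber, F. Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. 174 (2008).

\bibitem{GL} T. Geisser, M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem{HLS} J. Hahn, I. Levy, A. Senger, \emph{Crystallinity for syntomic cohomology, \'etale cohomology, and algebraic $K$-theory}, arXiv:2409.20543.

\bibitem{HS} F. Hebestreit, W. Steimle, \emph{Stable moduli spaces of hermitian forms}, arXiv:2103.13911.

\bibitem{KS} A. Krause, A. Senger, \emph{Exact bounds for even vanishing of $K_*(\Z/p^n)$}, arXiv:2409.20523.

\bibitem{Pa} D. Park, \emph{Syntomic cohomology and real topological cyclic homology}, arXiv:2311.06593.

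\bibitem{RO} O. R\"ondigs, P. A. {\O}stv{\ae}r, \emph{Slices of hermitian $K$-theory and Milnor's conjecture on quadratic forms}, Geom. Topol. 20 (2016).

\bibitem{Sch} M. Schlichting, \emph{Symmetric versus genuine symmetric forms in Hermitian $K$-theory}, arXiv:2503.14288.

\bibitem{SW} I. Sierra, N. Wahl, \emph{Homological stability for symplectic groups via algebraic arc complexes}, arXiv:2411.07895.

\bibitem{St} M. R. Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. 178 (1973).

\bibitem{We} M. Weiss, \emph{Surgery and the generalized Kervaire invariant I}, Proc. London Math. Soc. 51 (1985).

\bibitem{Wh} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. 52 (1950).

\end{thebibliography}
}

\end{document}
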